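\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{{}^*\mathrm{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}

\begin{document}
\title[Socle degrees of local cohomology]{Socle degrees of local cohomology over determinantal rings and cones over flag varieties}
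\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a graded algebra over an algebraically closed field of characteristic $0$, and let $J_1,\dots,J_s$ be homogeneous ideals. Ma and Zhang proved that the socle of $H^{i_0}_{\m}H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ lies in degree $-n$ when $R$ is a polynomial ring in $n$ variables. We extend their theorem to singular rings, over which these socles can have infinite dimension. For generic, symmetric and Pfaffian determinantal rings, and for the coordinate rings of Grassmannians and all other cominuscule flag varieties, we determine exactly which socle degrees occur. For an arbitrary flag variety we confine them to an explicit finite set. For a nondegenerate quadric in an odd number of variables the modules are moreover injective. Finiteness of the set of socle degrees fails for a Grassmannian in characteristic $p$, and for the cubic scroll in characteristic $0$.
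\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a finitely generated $\mathbb N$-graded algebra over a field $R_0=K$, with irrelevant ideal $\m$. We consider the graded modules
\begin{equation}\label{modules}
H^{i_0}_{\m}H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)
\end{equation}
for all $s\ge0$, all indices $i_0,\dots,i_s$ and all homogeneous ideals $J_1,\dots,J_s$. Let $\Sigma(R)\subseteq\Z$ be the set of degrees of their nonzero homogeneous socle elements.

For the standard graded ring $R=K[x_1,\dots,x_n]$, Ma and Zhang \cite[Theorem 1.2]{MZ} proved that $\Sigma(R)=\{-n\}$, and that each module \eqref{modules} is a direct sum of copies of $\sE(n)$, where $\sE$ is the graded injective hull of $K$. The case of characteristic $p$ is due to Y.~Zhang \cite{Zh}. Over a singular ring the socle of a single module \eqref{modules} can have infinite dimension \cite{Har,MV,Sche}, so it is not clear that $\Sigma(R)$ should even be finite.

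From now on $K$ is algebraically closed of characteristic $0$, unless we say otherwise. Our first result computes $\Sigma(R)$ for the singular determinantal rings, graded so that the matrix entries have degree $1$ (see Sections 3 and 5 for the proof).

\begin{theorem}\label{det}
Let $t\ge1$.
\begin{enumerate}
\item If $R$ is the coordinate ring of the $m\times n$ matrices of rank at most $t<\min\{m,n\}$, then
\[\Sigma(R)=\{-jn-(t-j)m+j(t-j)\mid 0\le j\le t\}.\]
\item If $R$ is the coordinate ring of the alternating $n\times n$ matrices of rank at most $2t\le n-2$, then
\[\Sigma(R)=\{-t(n-j)-\tbinom j2\mid 0\le j\le t\}.\]
\item If $R$ is the coordinate ring of the symmetric $n\times n$ matrices of rank at most $t<n$, then
\[\Sigma(R)=\Z\cap\{-\tfrac t2(n+1-j)-\tbinom j2\mid 0\le j\le\lceil t/2\rceil\}.\]
\end{enumerate}
\end{theorem}

A polynomial ring is the coordinate ring of a projective space. Our second result replaces projective space by any flag variety (see Sections 4 and 5).

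\begin{theorem}\label{flag}
Let $\lambda\neq0$ be a dominant weight of a simply connected semisimple group, and let $R=\bigoplus_{e\ge0}V_{e\lambda}$ be the coordinate ring of the corresponding embedded flag variety $X$.
\begin{enumerate}
\item Every $d\in\Sigma(R)$ equals $-1-\lfloor(\rho,\alpha)/(\lambda,\alpha)\rfloor$ for some root $\alpha$ with $(\lambda,\alpha)>0$.
\item Let $\lambda$ be fundamental, let $\omega_X\cong\cO(-\iota)$, and let $h$ be the Hilbert polynomial of $R$. Every $d\in\Sigma(R)$ satisfies $-\iota\le d<-\iota/2$. Moreover, either $d$ is a zero of the rational function $h(u+1)/h(u)$, or $d=-(\iota+1)/2$.
\item Let $\lambda$ be a cominuscule fundamental weight, so that $X$ is in the table below. Then
\[\Sigma(R)=\Z\cap\{-\iota+j\kappa\mid 0\le j<r\}.\]
\end{enumerate}
\[
\begin{array}{l|ccc}
X&\iota&r&\kappa\\ \hline
\text{Grassmannian }\Gr(k,n),\ 1\le k\le n/2&n&k&1\\
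\text{smooth quadric in }\mathbb P^{n-1},\ n\ge5&n-2&2&n/2-2\\
\text{Lagrangian Grassmannian }\LG(n,2n),\ n\ge2&n+1&n&1/2\\
\text{spinor variety }\OG(n,2n),\ n\ge3&2n-2&\lfloor n/2\rfloor&2\\
E_6/P_1&12&2&3\\
E_7/P_7&18&3&4
\end{array}
\]
\end{theorem}

For the Pl\"ucker ring of $\Gr(k,n)$ we get $\Sigma(R)=\{-n,\dots,-n+k-1\}$. The case $k=1$ is the socle theorem of Ma and Zhang in characteristic $0$. Since the modules \eqref{modules} are $\m$-torsion, they all vanish above degree $\max\Sigma(R)$, so the exact formulas also give the optimal vanishing bounds. For one family of singular rings we recover injectivity as well.

\begin{theorem}\label{quadric}
Let $R=K[x_1,\dots,x_n]/(x_1^2+\dots+x_n^2)$ with $n\ge5$ odd. Each module \eqref{modules} is isomorphic, as a graded $R$-module, to a finite direct sum of copies of $\sE(n-2)$.
\end{theorem}

Socles and local cohomology commute with field extensions. Hence the restrictions on socle degrees above hold over every field of characteristic $0$.

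The theory of \cite{MZ} has been extended to polynomial rings over more general coefficient rings \cite{P1,PR}, to bigradings \cite{BPRS}, and to invariants of finite groups \cite{P2}. The last of these is the closest earlier work on singular rings that we know. It relies on the polynomial ring being finite over the invariant ring. Our starting point is the Euler identity of \cite{MZ}. In Section 4 we combine it with the translation principle of Jantzen \cite{Jan} and Beilinson--Bernstein \cite{BB}. Differential operators of negative degree on cones over flag varieties, and their $b$-functions, are studied in \cite{Kas,AB,LS,Hsu}; we construct directly the ones we need. In Section 5 we use the content ideal of Katzman and Sharp \cite{KS}.

Section 2 sets up Eulerian modules over singular rings. Sections 3 and 4 restrict the possible socle degrees for determinantal rings and for flag varieties. Section 5 constructs local cohomology modules that attain these degrees, and proves the three theorems. Section 6 gives a finiteness criterion for other invariant rings, and examples that limit further extensions.

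We use the following notation. The letter $T$ denotes a functor $H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}$ with all $J_j$ homogeneous. As $T(R)$ and $H^0_\m T(R)$ have the same socle, $\Sigma(R)$ is also the set of socle degrees of all the modules $T(R)$. Shifts are given by $M(\ell)_i=M_{\ell+i}$. For a semisimple group, $V_\nu$ is the irreducible module of highest weight $\nu$, $\rho$ is half the sum of the positive roots, and $(\ ,\ )$ is an inner product invariant under the Weyl group.

\section{Eulerian graded $\D$-modules over singular rings}
In this section $A$ is a finitely generated graded $K$-algebra, with degrees allowed in $\frac12\Z$. Its ring $\D(A)$ of $K$-linear differential operators contains the derivation $E$ that multiplies each homogeneous element by its degree.

\begin{definition}
A graded $\D(A)$-module $M$ is \emph{Eulerian} if $Ez=\deg(z)z$ for all homogeneous $z\in M$.
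\end{definition}

For polynomial rings this agrees with the original definition, by \cite[Proposition 3.1]{MZ}.

\begin{proposition}[{\it cf.} Theorem 5.3 in \cite{MZ}]\label{eulerian}
Each $T(A)$ is a graded $\D(A)$-module subquotient of a finite direct sum of localizations $A_f$ with $f$ homogeneous. In particular $T(A)$ is Eulerian.
\end{proposition}
\begin{proof}
If $M$ is a $\D(A)$-module, then so is $M_f$. The map $M\to M_f$ is $\D(A)$-linear, and derivations act on $M_f$ by the quotient rule \cite[\S2]{Lyu}. So \v Cech complexes on homogeneous elements are complexes of graded $\D(A)$-modules. Localization is exact, and the first claim follows by induction on the length of $T$. By the quotient rule $A_f$ is Eulerian, and this property passes to direct sums and graded subquotients.
\end{proof}

For an invariant ring we can work in the ambient polynomial ring.

\begin{proposition}\label{invariant}
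Let a reductive group $G$ with Lie algebra $\g$ act linearly on a polynomial ring $S$, and let $R=S^G$. If $d\in\Sigma(R)$, then some $\D(S)$-module contains an element $\eta$ with
\begin{equation}\label{system}
\eta\ne0,\qquad \g\eta=0,\qquad \m\eta=0,\qquad E\eta=d\eta .
\end{equation}
\end{proposition}
\begin{proof}
The inclusion $R\to S$ splits over $R$, so $T(R)\to T(S)$ is injective. Each $\xi\in\g$ is an $R$-linear derivation of $S$ that vanishes on $R$. By the quotient rule, its action on $T(S)$ as a differential operator is the map $T(\xi)$. Hence $\xi$ kills the image of $T(R)$. Now take for $\eta$ the image of a socle element of degree $d$, and apply Proposition \ref{eulerian} to $S$.
\end{proof}

\section{Eulerian graded $\D$-modules and determinantal rings}
Here $R$ is one of the rings of Theorem \ref{det}. We also allow $t=0$, in which case $R=K$. Our aim is to bound the set of $d$ for which \eqref{system} has a solution.

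We recall from \cite{Weyl} that $R=S^G$, where the variables of $S$ have degree $\frac12$.
\begin{itemize}
\item In the generic case $S=K[Y,Z]$ for matrices of variables $Y$ and $Z$ of sizes $m\times t$ and $t\times n$. The group $G=GL_t$ acts by $(Yg^{-1},gZ)$, and $R$ is generated by the entries $x_{ac}$ of $YZ$.
\item In the other two cases let $F$ be a space of dimension $2t$ with a symplectic form, or of dimension $t$ with a nondegenerate symmetric form. Then $G$ is its isometry group, $S$ is the ring of polynomial functions of $(v_1,\dots,v_n)\in F^n$, and $R$ is generated by the $x_{ac}=\langle v_a,v_c\rangle$.
\end{itemize}
For $t\ge1$ let $G^+$ be $SL_t$, $Sp_{2t}$ or $SO_t$ respectively, and put $R^+=S^{G^+}$. In the generic case the $R$-algebra $R^+$ is generated by the $t$-minors of $Y$ and of $Z$. In the alternating case $R^+=R$. In the symmetric case $R^+=R\oplus R^-$, where the $R$-module $R^-$ is generated by the elements $\det(v_{c_1},\dots,v_{c_t})$, of degree $t/2$.

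Let $\Theta$ be the set in braces in the relevant part of Theorem \ref{det}. Thus $\Theta=\{0\}$ if $t=0$. For $t\ge1$ the following table defines a set $\Theta_0$, and the \emph{reductions} of $R$. A reduction is a smaller ring $R'$ of the same type, together with an integer $q$.
\[
\begin{array}{l|l|l|l}
&\Theta_0&\text{parameters of }R'&q\\ \hline
\text{generic}&\{-tm,\,-tn\}&(m-1,n,t-1)&n\\
&&(m,n-1,t-1)&m\\
\text{alternating}&\{-tn\}&(n-1,t-1)&n-1\\
\text{symmetric}&\{-tn/2,\,-t(n+1)/2\}&(n-1,t-2),\text{ if }t\ge2&n
\end{array}
\]
We mark the objects attached to $R'$ with a prime. Subtracting $q$ from the $j$-th element of $\Theta'$ gives the $(j+1)$-st element of $\Theta$, except in the second row, where it gives the $j$-th. Therefore
\begin{equation}\label{recursion}
\Theta=\Theta_0\cup\bigcup_{(R',q)}(\Theta'-q),
\end{equation}
and in the generic case the term $\Theta_0$ is redundant.

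Let $\mathfrak n$ be the irrelevant ideal of $S$. We treat first the solutions supported at $\mathfrak n$.

\begin{lemma}\label{origin}
Let $t\ge1$. If $\eta$ satisfies \eqref{system} and is killed by a power of $\mathfrak n$, then $d\in\Theta_0$.
\end{lemma}
\begin{proof}
Let $N=\dim S$. By Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}, the $\mathfrak n$-torsion module $\D(S)\eta$ is a direct sum of copies of $H^N_{\mathfrak n}(S)$. Passing to a nonzero component, we may assume $\eta\in H^N_{\mathfrak n}(S)$. For $f\in S$, let $\phi(f)$ be the coefficient in $f\eta$ of the inverse of the product of all the variables. Then $\phi\ne0$ and $\phi(\m S)=0$.

This coefficient is zero on every partial derivative. Hence, if $\xi$ is a linear vector field and $\xi\eta=c\eta$ with $c\in K$, then
\begin{equation}\label{parts}
\phi(\xi f)=-(c+\operatorname{div}\xi)\,\phi(f).
\end{equation}
The Lie algebra $\g^+$ of $G^+$ acts by fields of divergence zero, so $\phi(\g^+S)=0$. As $G^+$ is connected and reductive, $S=R^+\oplus\g^+S$. Thus $\phi$ is nonzero on $R^+/\m R^+$.

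In the alternating and symmetric cases, \eqref{parts} with $\xi=E$ gives $d=-N/2-\deg f$ for any homogeneous $f$ with $\phi(f)\neq0$. The ring $R^+/\m R^+$ lives in degree $0$ in the alternating case, and in degrees $0$ and $t/2$ in the symmetric case. So $d\in\Theta_0$.

In the generic case let $E_Y=\sum y_{ab}\,\partial/\partial y_{ab}$, and define $E_Z$ likewise. Then $E=\frac12(E_Y+E_Z)$ and $E_Y-E_Z\in\g$, so $E_Y\eta=E_Z\eta=d\eta$. The product of a $t$-minor of $Y$ and a $t$-minor of $Z$ lies in $\m$. Hence $\phi(f)\ne0$ for some $f$ in $K[Y]$ or in $K[Z]$. Apply \eqref{parts} to $E_Z$ in the first case and to $E_Y$ in the second. We get $d=-tn$ or $d=-tm$.
\end{proof}

\begin{lemma}\label{reduce}
Let $t\ge1$. If $\eta$ satisfies \eqref{system} and is not killed by a power of $\mathfrak n$, then for some reduction $(R',q)$ the system \eqref{system} for $R'$ has a solution with $d+q$ in place of $d$.
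\end{lemma}
\begin{proof}
Any set spanning the linear forms of $S$ contains some $y$ that does not act nilpotently on $\eta$. We localize at $y$, which keeps $\eta$ nonzero. We then choose coordinates on $S_y$ that include the variables of $S'$, so that $\D(S')\subseteq\D(S_y)$. Note that if a coordinate $x$ kills $\eta$, then $x\,\partial\eta/\partial x=-\eta$.

\emph{The generic case.} By symmetry we may take $y=y_{11}$. For $a,b\ge2$ put $y'_{ab}=y_{ab}-y_{a1}y_{1b}/y_{11}$, and let $Z'$ be $Z$ without its first row. As coordinates we use the first row and column of $Y$, the entries of $Y'$ and $Z'$, and $x_{11},\dots,x_{1n}$. The entries $(Y'Z')_{ac}=x_{ac}-(y_{a1}/y_{11})x_{1c}$ kill $\eta$.

For $b\ge2$, consider the subgroup of $G$ that adds multiples of column $1$ of $Y$ to column $b$. It fixes all the new coordinates except $y_{1b}$, and its vector field is $y_{11}\partial/\partial y_{1b}$. So $\partial\eta/\partial y_{1b}=0$. The vector field of an element of $\mathfrak{gl}_{t-1}\subset\g$ is its usual field on $(Y',Z')$ plus a combination of the $\partial/\partial y_{1b}$ with $b\ge2$. So the usual field kills $\eta$. Finally $E_Z=E_{Z'}+\sum_cx_{1c}\,\partial/\partial x_{1c}$, which gives $E'\eta=E_{Z'}\eta=(d+n)\eta$.

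\emph{The alternating and symmetric cases.} If $\dim F=1$ then $\m S=\mathfrak n^2$, contrary to the hypothesis. So $F$ is spanned by isotropic vectors, and we may take $y=\langle v_1,f\rangle$ with $f$ isotropic. Choose an isotropic $e$ with $\langle e,f\rangle=1$, and let $F'=\{e,f\}^\perp$. Write
\[v_c=y_ce+u_c+w_cf\quad(u_c\in F'),\qquad u'_c=u_c-(y_c/y_1)u_1\quad(c\ge2).\]
Thus $y=y_1$, and $x_{1c}=y_1w_c\pm w_1y_c+\langle u_1,u_c\rangle$. As coordinates we use the $y_c$, the components of $u_1,u'_2,\dots,u'_n$, the functions $x_{12},\dots,x_{1n}$, and one more function. This is $w_1$ in the alternating case and $x_{11}$ in the symmetric case. Exactly $q$ of the coordinates have the form $x_{1c}$. The functions
\[\langle u'_a,u'_c\rangle=\langle v_a-(y_a/y_1)v_1,\ v_c-(y_c/y_1)v_1\rangle\]
lie in $\m S_y$, so they kill $\eta$.

In the alternating case $\g$ contains the map that sends $e$ to $f$ and kills $f$ and $F'$. Its vector field is $y_1\partial/\partial w_1$, so $\partial\eta/\partial w_1=0$. In both cases, for each $p\in F'$, the map
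\[e\mapsto p,\qquad f\mapsto0,\qquad u\mapsto-\langle p,u\rangle f\quad(u\in F')\]
lies in $\g$. Its vector field kills the $y_c$, $u'_c$ and $x_{1c}$, and sends $u_1$ to $y_1p$. Therefore the partial derivatives in the components of $u_1$ also kill $\eta$.

An element of $\g'\subset\g$ moves only $u_1$ and the $u'_c$. So its usual field on $(u'_2,\dots,u'_n)$ kills $\eta$. Finally, let $\zeta\in\g$ send $e$ to $-e$, fix $f$ and kill $F'$. The field $E+\frac12\zeta$ gives weight $0$ to the $y_c$, weight $\frac12$ to $u_1$ and the $u'_c$, and weight $1$ to $w_1$ and the $x_{1c}$. Applying it to $\eta$ gives $d\eta=E'\eta-q\eta$.
\end{proof}

\begin{theorem}\label{detupper}
If \eqref{system} has a solution, then $d\in\Theta$.
\end{theorem}
\begin{proof}
If $t=0$, then $E=0$ and $d=0$. The general case follows by induction on $t$ from Lemmas \ref{origin} and \ref{reduce} and \eqref{recursion}.
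\end{proof}

\section{Eulerian graded $\D$-modules on cones over flag varieties}
Here $R=\bigoplus_eV_{e\lambda}$ is as in Theorem \ref{flag}, with group $G$ and Lie algebra $\g$. It is a normal domain of dimension at least $2$. We shall construct polynomials $b$ with $b(E)\in\D(R)\m$. The degree of a socle element of an Eulerian module is a root of every such $b$.

Let $V=R_1$, let $\{x_i\}$ be a basis of $V$, and let $\{\xi_i\}$ be the dual basis of $V^*$. Let $\mathfrak l$ be the Levi subalgebra whose roots are those orthogonal to $\lambda$. Let $\Gamma$ be the finite set of weights $\gamma\neq0$ such that $\gamma-\lambda$ is the highest weight of an irreducible $\mathfrak l$-submodule of $V^*$. Each $\gamma\in\Gamma$ is $\mathfrak l$-dominant. Since $\lambda-\gamma$ is a weight of $V$, we have $|\lambda-\gamma|\le|\lambda|$, that is,
\begin{equation}\label{norm}
0<|\gamma|^2\le2(\lambda,\gamma).
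\end{equation}
For $z$ in the center of $U(\g)$, let $\chi_\nu(z)$ be its value on a highest weight module of weight $\nu$. By Harish-Chandra's theorem, $\chi_\nu(z)$ is polynomial in $\nu$, and $\chi_\nu=\chi_{\nu'}$ if and only if $\nu+\rho$ and $\nu'+\rho$ are conjugate under the Weyl group.

\begin{proposition}\label{operators}
Choose a central element $z_\gamma\in U(\g)$ for each $\gamma\in\Gamma$, and put
\[b(u)=\prod_{\gamma\in\Gamma}\bigl(\chi_{u\lambda}(z_\gamma)-\chi_{u\lambda+\gamma}(z_\gamma)\bigr).\]
There are operators $\delta_i\in\D(R)$ of degree $-1$, transforming under $G$ like the $\xi_i$, such that $\sum_i\delta_ix_i=b(E)$.
\end{proposition}
\begin{proof}
Let $x\in V$ be a highest weight vector. A highest weight vector of $V^*\otimes R_e$ has the form $v\otimes x^e+\cdots$ with $v\ne0$, where the other terms have second factors of lower weight. If $\alpha$ is a simple root of $\mathfrak l$, then $e\lambda-\alpha$ is not a weight of $R_e$. It follows that $v$ is a highest weight vector for $\mathfrak l$. So each irreducible summand of $V^*\otimes R_e$ has highest weight $(e-1)\lambda+\gamma$ with $\gamma\in\Gamma\cup\{0\}$.

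The value $\gamma=0$ occurs at most once, and does not occur for $e=0$. For $e\geq1$ the corresponding summand is the image of $R_{e-1}$ under the equivariant injection
\[\psi:R\to V^*\otimes R,\qquad \psi(f)=\sum_i\xi_i\otimes x_if.\]

The diagonal action of $U(\g)$ on $V^*\otimes R$ is given by matrices over $\D(R)$. Hence so is the equivariant operator
\[\Pi=\prod_{\gamma\in\Gamma}\bigl(z_\gamma-\chi_{(E-1)\lambda+\gamma}(z_\gamma)\bigr).\]
It kills the summands with $\gamma\ne0$, so its image lies in $\psi(R)$. Define linear maps $\delta_i:R\to R$ by $\Pi(\xi_i\otimes f)=\psi(\delta_if)$. Each $x_j\delta_i$ is a matrix entry of $\Pi$, hence a differential operator. Multiplication by $x_j$ is injective and commutes with $R$, so the definition by iterated commutators shows that $\delta_i\in\D(R)$. Finally $\Pi\psi=\psi\,b(E)$, which says that $\sum_i\delta_ix_i=b(E)$.
\end{proof}

\begin{theorem}\label{flagupper}
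Let $d$ be the degree of a nonzero homogeneous socle element of an Eulerian $\Z$-graded $\D(R)$-module. Then $d$ satisfies the conclusions of Theorem \ref{flag}(1) and (2). In the cominuscule case $d=-\iota+j\kappa$ for some $0\le j<r$.
\end{theorem}
\begin{proof}
Put $\mu=d\lambda+\rho$. By Proposition \ref{operators}, $b(d)=0$ for every choice of the $z_\gamma$. So $\chi_{d\lambda}=\chi_{d\lambda+\gamma}$ for some $\gamma\in\Gamma$. Then $\mu+\gamma=w\mu$ for some $w$ in the Weyl group, and in particular
\begin{equation}\label{casimir}
2(\mu,\gamma)+|\gamma|^2=0.
\end{equation}

(1) Put $\mu'=\mu+\lambda$. We must find a positive root $\alpha$ with $(\mu,\alpha)<0\le(\mu',\alpha)$. Suppose there is none. Then every root that is positive on $\mu$ is positive on $\mu'$. Choose a new system of simple roots for which $\mu'$ is dominant. Then $\mu$ is dominant too, and every root orthogonal to $\mu'$ is orthogonal to $\mu$.

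Now $-\gamma=\mu-w\mu$ is a nonnegative combination of the new simple roots. By \eqref{norm} and \eqref{casimir} we have $(\mu',\gamma)\ge0$. So the simple roots that occur in $\gamma$ are orthogonal to $\mu'$, hence to $\mu$. Then \eqref{casimir} gives $\gamma=0$, a contradiction.

(2) Take every $z_\gamma$ to be the Casimir element, so that
\[b(u)=\pm\prod_{\gamma\in\Gamma}\bigl(2(u\lambda+\rho,\gamma)+|\gamma|^2\bigr).\]
We have $2\rho=2\rho_{\mathfrak l}+\iota\lambda$, where $\rho_{\mathfrak l}$ is the half sum for $\mathfrak l$. So a typical factor is $(2u+\iota)(\lambda,\gamma)+2(\rho_{\mathfrak l},\gamma)+|\gamma|^2$, which is positive for $u\ge-\iota/2$. Thus all roots of $b$, including $d$, are less than $-\iota/2$.

By normality, $\D(R)$ is the ring of global differential operators on the smooth variety $\Spec R\setminus\{\m\}$. As $\omega_X\cong\cO(-\iota)$, this variety has a nowhere vanishing volume form of degree $\iota$. It is unique up to a scalar, hence $G$-invariant. The formal adjoint for this form is a $G$-equivariant, degree-preserving anti-automorphism of $\D(R)$. It fixes $R$, and $E^*=-E-\iota$. Therefore $\sum_ix_i\delta_i^*=b(-E-\iota)$.

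The operator $P=\sum_i\delta_i^*x_i$ is $G$-invariant, so it acts on $R_e$ by a scalar $b_1(e)$. For $0\ne x\in V$ we have $b_1(e)=P(x^e)/x^e$. This is a polynomial in $e$, because its finite differences are given by iterated commutators of $P$ with $x$. Thus $b_1(E)=P\in\D(R)\m$, and $b_1(d)=0$. The trace of $\delta_i^*x_i$ on $R_e$ equals the trace of $x_i\delta_i^*$ on $R_{e+1}$. Hence
\[b_1(u)=b(-u-1-\iota)\,\frac{h(u+1)}{h(u)}.\]
If $d\ne-(\iota+1)/2$, then $d\le-\iota/2-1$, so $b(-d-1-\iota)\neq0$. Thus $d$ is a zero of $h(u+1)/h(u)$. By Serre duality $h$ has no integer zeros that are at most $-\iota$, so $d\ge-\iota$.

(3) Let $\mathfrak u$ be the sum of the positive root spaces outside $\mathfrak l$. It is abelian in the cominuscule case. Schmid's theorem \cite{Schm} says that the highest weights of the $\mathfrak l$-module $\Sym(\mathfrak u)$ are the sums $\sum m_i\beta_i$ with integers $m_1\ge\dots\ge m_r\ge0$. Here $\beta_1,\dots,\beta_r$ is the cascade of orthogonal long roots of $\mathfrak u$ that starts at the highest root. With $|\beta_i|^2=2$, the root tables give
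\[(\lambda,\beta_i)=1,\qquad(\rho,\beta_i)=\iota-1-2\kappa(i-1).\]
The module $V^*$ is generated over $\Sym(\mathfrak u)$ by its $\mathfrak l$-stable line of weight $-\lambda$. So $\gamma=\sum m_i\beta_i$. By \eqref{norm}, $\sum m_i^2\le\sum m_i$. Hence $\gamma=\beta_1+\dots+\beta_{j+1}$ for some $0\le j<r$, and \eqref{casimir} becomes $2(j+1)(d+\iota-j\kappa)=0$.
\end{proof}

For odd quadrics we can describe the whole module.

\begin{proposition}\label{injective}
Let $R$ be as in Theorem \ref{quadric}. Every $\m$-torsion Eulerian $\Z$-graded $\D(R)$-module $M$ is, as a graded $R$-module, a direct sum of copies of $\sE(n-2)$. Its socle is killed by $\g=\mathfrak{so}_n$.
\end{proposition}
\begin{proof}
By Theorem \ref{flagupper}, the socle $W$ lies in degree $2-n$, since $-n/2$ is not an integer. So $M$ vanishes in higher degrees, and $W=M_{2-n}$.

We use the classical operators $\delta_i=(2E+n-2)\partial_i-x_i\Delta$ of \cite{BT}, where $\Delta=\sum\partial_j^2$. Put $Q=\sum x_j^2$. Since $\Delta(Qf)=(4E+2n)f+Q\Delta f$, the $\delta_i$ preserve the ideal $(Q)$, and so they act on $R$. Expanding the products gives, in $\D(R)$,
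\[\delta_ix_j-\delta_jx_i=(2E+n)(x_j\partial_i-x_i\partial_j),\qquad\sum_ix_i\delta_i=(2E+n-4)E.\]
As $n$ is odd, the first identity shows that $\g W=0$. The second shows that $M_d=R_1M_{d-1}$ for all $d<0$.

Multiplication defines $\g$-equivariant maps $M_{2-n-e}\to\Hom_K(R_e,W)$. Together they form an $R$-linear map $M\to\sE(n-2)\otimes_KW$, where $W$ is now viewed as an ungraded space. This map is injective on the socle, hence injective. Since $R_e$ is irreducible and $W$ is trivial, the image of $M_{2-n-e}$ is $\Hom_K(R_e,W_e)$ for a subspace $W_e\subseteq W$. But $W_e=R_eM_{2-n-e}=W$, so the map is surjective.
\end{proof}

\section{Socle degrees of local cohomology modules}
Sections 2--4 give the inclusions ``$\subseteq$'' in Theorems \ref{det} and \ref{flag}. We now construct socle elements. Our first tool rests on the description of top local cohomology by the content ideal in \cite{KS}.

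\begin{lemma}\label{content}
Let $A[x_1,\dots,x_q]$ be a standard graded polynomial ring over $K$. Give it a second grading, called weight, in which the variables of $A$ have weight $0$ and the $x_i$ have positive weights. Let $R=A[x_1,\dots,x_q]/I$, with $I$ homogeneous for both gradings. Let $\mathfrak c\subseteq A$ be the ideal generated by the coefficients of the elements of $I$. If $\mathfrak c\neq A$, then $\Sigma(A/\mathfrak c)-q\subseteq\Sigma(R)$.
\end{lemma}
\begin{proof}
Let $H=H^q_{(x)}(A[x])$ and $M=H^q_{(x)}(R)=H/IH$. The part of $H$ of largest weight is free over $A$ on $\eta=[1/(x_1\cdots x_q)]$. Let $g\in I$ and a monomial $x^a$ have the same weight. Then $g\cdot[1/(x^ax_1\cdots x_q)]$ is $\eta$ times the coefficient of $x^a$ in $g$. So the part of $M$ of largest weight is $(A/\mathfrak c)(q)$.

A functor $T$ defined by ideals of $A$ respects the weight decomposition. Hence $T(A/\mathfrak c)(q)$ is a weight component of $T(M)$, and all components of larger weight vanish. This component is thus killed by the $x_i$, and its socle over $A$ lies in the socle of $T(M)$.
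\end{proof}

\begin{lemma}\label{initial}
In the alternating and symmetric cases of Section 3, $\Z\cap\Theta_0\subseteq\Sigma(R)$.
\end{lemma}
\begin{proof}
Let $N=\dim S$ and $D=\dim R$. The ring $R^+$ is normal, and it is Cohen--Macaulay by \cite{HR}. We recall how to find its canonical module ({\it cf.} \cite{Kn}). The locus in $\Spec R^+$ where $(x_{ac})$ has rank $\dim F$ has complement of codimension at least $2$. Its preimage in $F^n$ consists of the spanning tuples, on which $G^+$ acts freely. Contract the volume form of $F^n$ with a basis of $\g^+$. The result descends to a nowhere vanishing volume form of degree $N/2$ on that locus. So $\omega_{R^+}\cong R^+(-N/2)$.

By local duality, the socle of $H^D_\m(R^+)$ over $R$ is the graded dual of $(R^+/\m R^+)(-N/2)$. Its set of degrees is $\Theta_0$. This settles the alternating case. It also settles the symmetric case for odd $t$, because $H^D_\m(R)$ is then the part of $H^D_\m(R^+)$ in integer degrees.

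In the symmetric case with $t$ even, it suffices to find a homogeneous ideal $J$ with $H^{D-1}_J(R)\cong H^D_\m(R^-)$. Here $D=tn-\binom t2\ge5$. Let $\tau$ be the involution of $R^+$ that is $1$ on $R$ and $-1$ on $R^-$. The space $(R^-)_{t/2}$ cuts out the locus of rank less than $t$, which has codimension at least $2$. So $R^+$ has a system of parameters consisting of $p_1,p_2\in(R^-)_{t/2}$ and $g_1,\dots,g_{D-2}\in R_1$. Put
\[\mathfrak a=(g_1^{t/2}+p_1,\ g_2^{t/2}+p_2,\ g_3,\dots,g_{D-2})R^+,\qquad J=\mathfrak a\cap R.\]
Then $\mathfrak a+\tau\mathfrak a$ has the same radical as $\m R^+$, and $\mathfrak a\cap\tau\mathfrak a$ has the same radical as $JR^+$. As $\mathfrak a$ has $D-2$ generators, the Mayer--Vietoris connecting map $H^{D-1}_J(R^+)\to H^D_\m(R^+)$ is an isomorphism. Interchanging the two ideals changes the sign of this map, so it anticommutes with $\tau$. It therefore carries $H^{D-1}_J(R)$ onto $H^D_\m(R^-)$.
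\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
By Proposition \ref{invariant} and Theorem \ref{detupper}, $\Sigma(R)\subseteq\Z\cap\Theta$. For the converse we use induction on $t$, starting from $\Sigma(K)=\{0\}$. By \eqref{recursion} and Lemma \ref{initial}, it suffices to show that $\Sigma(R')-q\subseteq\Sigma(R)$ for each reduction. We apply Lemma \ref{content} to the $q$ variables in the first row, or in the first column for the second generic reduction. They get weight $1$, except that $x_{11}$ gets weight $2$ in the symmetric case. Let $B$ be the matrix of the remaining variables. We must check that $A/\mathfrak c=R'$.

In the generic case, Laplace expansion shows that $\mathfrak c$ is generated by the $t$-minors of $B$. In the alternating case, expansion of Pfaffians shows that $\mathfrak c$ is generated by the Pfaffians of $B$ of size $2t$.

In the symmetric case, expansion shows that $\mathfrak c$ lies in the ideal of $(t-1)$-minors of $B$. It contains one of these minors, namely, up to sign, the coefficient of $x_{12}^2$ in the leading principal $(t+1)$-minor. The ideal $\mathfrak c$ is $GL_{n-1}$-stable, and the $(t-1)$-minors of $B$ span an irreducible representation. So $\mathfrak c$ contains them all.
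\end{proof}

For flag varieties we use supports in smooth subvarieties. Let $R$ and $X$ be as in Theorem \ref{flag}, and let $X'\subseteq X$ be a smooth closed subvariety with normal bundle $\cN$. For each $e\ge0$ choose a finite filtration of $\Sym^e\cN\otimes\det\cN$ by subbundles. Let $\cF$ be the direct sum of the successive quotients of all these filtrations.

\begin{lemma}\label{normal}
Suppose that for some $\ell\ge1$ we have $H^\ell(\cF(d))\ne0$ and
\[H^{\ell-1}(\cF(d))=H^{\ell+1}(\cF(d))=H^\ell(\cF(d+1))=0.\]
Then $d\in\Sigma(R)$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal of $X'$, and let $c$ be its codimension. The part of $H^{\ell+1}_\m H^c_J(R)$ of degree $i$ is $H^\ell(X,\mathcal H(i))$, where $\mathcal H=\mathcal H^c_{X'}(\cO_X)$. The annihilators in $\mathcal H$ of the powers of $J$ form an exhaustive increasing filtration, with quotients $\Sym^e\cN\otimes\det\cN$. Cohomology commutes with direct limits, so the long exact sequences give $H^\ell(\mathcal H(d))\ne0$ and $H^\ell(\mathcal H(d+1))=0$. The part of degree $d$ is therefore nonzero and killed by $\m$.
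\end{proof}

We compute the cohomology by Bott's theorem \cite{Bott}. An irreducible homogeneous bundle of highest weight $\nu$ has no cohomology if $\nu+\rho$ is orthogonal to a root. Otherwise it has cohomology in exactly one degree. This degree is the \emph{index} of $\nu+\rho$, the number of positive roots that are negative on it.

\begin{proof}[Proof of Theorem \ref{flag}]
By Proposition \ref{eulerian} and Theorem \ref{flagupper}, it remains to show that the integers listed in (3) occur. The value $-\iota$ is the top degree of $H^{\dim R}_\m(R)$, so it always occurs.

\emph{Quadrics.} The other value, $-n/2$, is an integer only if $n=2l$. Write the equation as $\sum_{i=1}^lx_iy_i$, and apply Lemma \ref{content} with $A=K[y_1,\dots,y_l]$ and $A/\mathfrak c=K$.

\emph{The other classical cases.} In $\Gr(k,n)$ let $X'=\Gr(k,n-i)$. In $\LG(n,2n)$ and $\OG(n,2n)$ let $X'$ consist of the subspaces that contain a fixed isotropic $i$-plane. It is a variety of the same kind, with $k=n-i$ in place of $n$. Let $\cU$ be the tautological bundle of rank $k$ on $X'$.

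In each case $\cN$ is the sum of $(\cU^*)^{\oplus i}$ and a trivial bundle, possibly zero. By Cauchy's formula, $\cF$ is a direct sum of the bundles $S_\mu\cU^*\otimes(\det\cU^*)^i$, and the partitions $\mu$ that occur are exactly those with at most $i$ parts. The table lists the degrees $d$ to be attained, and the weights $\nu+\rho$ of the summands of $\cF(d)$ for the group of $X'$.
\[
\begin{array}{l|l|l|l}
X&\text{range of }i&d&\nu+\rho\\ \hline
\Gr(k,n)&0\le i<k&-n+i&\bigl((\mu_a+i+1-a)_{a=1}^k;\ n-i-k,\dots,2,1\bigr)\\
\LG(n,2n)&0\le2i<n&-n-1+i&(\mu_a+i-a)_{a=1}^k\\
\OG(n,2n)&0\le2i\le n-2&-2n+2+2i&(\mu_a+i+1-a)_{a=1}^k
\end{array}
\]
Such a weight is regular exactly when its first $i$ entries exceed all the other entries, taken in absolute value in the last two rows. This holds if $i=0$ or $\mu_i$ is large. The index is then a positive integer $\ell$ that does not depend on $\mu$.

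Replacing $d$ by $d+1$ adds $1$ to the first $k$ entries, or $\frac12$ in the last row. The weight then becomes singular for every $\mu$. Indeed, in the first row the entry in position $i+1$ becomes $1$, which repeats the last entry. In the second row it becomes $0$. In the third row the entries in positions $i+1$ and $i+2$ become $\frac12$ and $-\frac12$. So Lemma \ref{normal} applies.

\emph{The exceptional cases.} Take the Levi subgroup of type $D_5\subset E_6$, or $D_6\subset E_7$, whose diagram contains the node of $\lambda$. The orbit $X'$ of the base point is a quadric of dimension $8$, or $10$. By adjunction $\det\cN$ is $\cO(4)$, or $\cO(8)$.

For $E_6$ the fiber of $\cN$ is a half-spin representation of $D_4$. For $E_7$ it has two composition factors. One is a half-spin representation of $D_5$. The other is the line of the highest root, which is orthogonal to $D_6$ and so gives a trivial bundle. In suitable standard coordinates, $\cO(1)$ has weight $(1,0,\dots,0)$ and the half-spin factor has highest weight $\sigma=(\frac12,\dots,\frac12)$.

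The symmetric algebras of these half-spin representations are given by Schmid's theorem for the $8$-dimensional quadric (using triality) and for $E_6/P_1$. The resulting bundles have highest weights $a\sigma+b(1,0,0,0,0)$ and $a\sigma+b(1,1,0,0,0,0)$ respectively, with $a,b\ge0$. So the weights $\nu+\rho$ for $\cF(d)$ are
\[a\sigma+(b+d+8,3,2,1,0)\ \text{ for }E_6,\qquad a\sigma+(b+d+13,b+4,3,2,1,0)\ \text{ for }E_7.\]
The regular ones have the following indices.
\[
\begin{array}{c|cc|cccc}
&\multicolumn{2}{c|}{E_6}&\multicolumn{4}{c}{E_7}\\
d&-9&-8&-14&-13&-10&-9\\ \hline
\text{indices}&0,\,4&0&1,\,5&1&1&\text{none}
\end{array}
\]
The indices $4$ and $5$ come from $b=0$ and $a\ge2$. Lemma \ref{normal} now gives $-9\in\Sigma(R)$ for $E_6$, and $-14,-10\in\Sigma(R)$ for $E_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
By Propositions \ref{eulerian} and \ref{injective}, we only need to show that the socle has finite dimension. The socle is a trivial $\g$-module. It is also a subquotient of a finite direct sum of modules $(R_f)_{2-n}$, where we may take each $f$ of positive degree. Since $U(\g)$ is Noetherian, it suffices to show that $(R_f)_d$ is finitely generated over $U(\g)$.

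This is standard. Let $j:X_f\to X$ be the inclusion. Then $(R_f)_d=\Gamma(X,\mathcal M)$ with $\mathcal M=j_*\cO(d)$. The sheaf $\mathcal M$ is holonomic, hence coherent, over the differential operators on $\cO(d)$ \cite[Theorem 3.2.3]{HTT}. For a good filtration, $\operatorname{gr}\mathcal M$ is a coherent sheaf on $T^*X$. The moment map $T^*X\to\g^*$ is proper, so $\Gamma(\operatorname{gr}\mathcal M)$ is finitely generated over $\Sym(\g)$. The same then holds for its submodule $\operatorname{gr}\Gamma(\mathcal M)$, and the claim follows.
\end{proof}

\section{Remarks on other rings and on characteristic $p$}
It is natural to ask whether $\Sigma(R)$ is finite for every ring of invariants of a reductive group. We give a sufficient condition, and then a counterexample. The condition holds, for instance, when the nullcone $V(\m S)$ has finitely many orbits.

\begin{proposition}\label{conical}
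Let a reductive group $G$ act linearly on a standard graded polynomial ring $S$, and let $R=S^G$. If every $G$-orbit in the nullcone is stable under nonzero scalars, then $\Sigma(R)$ is finite.
\end{proposition}
\begin{proof}
Extend scalars to an algebraic closure $L$ of $K(u)$. Let $M$ be the quotient of $\D(S)\otimes_KL$ by the left ideal generated by $\g$, $\m$ and $E-u$. It is supported on the nullcone. We claim that $M=0$.

The condition $v\in\g v$ is constructible and holds at all $K$-points of the nullcone. So it holds at each $L$-point $v$ of the nullcone. The stabilizer of $v$ in $G\times\mathbb G_m$ then maps onto $\mathbb G_m$. Hence it contains a one-parameter subgroup whose vector field is $\theta=kE+\xi$, with $0\neq k\in\Z$ and $\xi\in\g\otimes L$. In suitable affine coordinates $y_i$ centered at $v$, we have $\theta=\sum w_iy_i\partial_i$ with $w_i\in\Z$.

The generator of $M$ is an eigenvector of $\theta$ with eigenvalue $ku$. So $\theta$ is diagonalizable on $M$, with eigenvalues in $ku+\Z$. On the Koszul complex of the $y_i$ on $M$, the operators $w_i\partial_i$ define a homotopy from $0$ to a chain map that is $\theta$ plus an integer on each summand. This chain map is invertible, so the Koszul complex is exact.

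Suppose $M\ne0$. Near a general point $v$ of its support, $M$ is the direct image of a nonzero $\cO$-projective $\D$-module on a smooth subvariety \cite[Theorem 1.6.1 and Lemma 3.3.2]{HTT}. The Koszul homology at $v$ is the fiber of that module, which is nonzero. This contradiction proves the claim.

Descending to $K(u)$ and clearing denominators, we find $0\ne b\in K[u]$ in the left ideal of $\D(S)[u]$ generated by $\g$, $\m$ and $E-u$. By Proposition \ref{invariant}, every $d\in\Sigma(R)$ is a root of $b$.
\end{proof}

\begin{remark}[The cubic scroll]
Let $\mathbb G_m$ act on $S=K[a,b,x,y]$ with weights $-1,-2,1,1$. Then
\[R=S^{\mathbb G_m}=K[ax,\,ay,\,bx^2,\,bxy,\,by^2],\]
which is standard graded by the total degree in $a$ and $b$. We claim that $\Sigma(R)=\Z$. The modules $H^2_{(ax,ay)}(R)$ and $H^2_{(bx^2,by^2)}(R)$ are the invariants of $H^2_{(x,y)}(S_a)$ and $H^2_{(x,y)}(S_b)$. The class $[a^{-2-2j}b^j/(xy)]$ is a nonzero element of the first module for $j\ge0$, and of the second for $j<0$. It is killed by $\m\subseteq(x,y)S$, and it has degree $-2-j$. For the grading inherited from $S$ its degree is $-4-j$. So the hypothesis on orbits in Proposition \ref{conical} cannot be omitted.
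\end{remark}

\begin{remark}[Characteristic $p$]
Unlike the theorem of Ma and Zhang, Theorems \ref{det} and \ref{flag} fail in every characteristic $p>0$. Let $A=K[x_1,x_2,x_3,y_1,y_2,y_3]$, $f=\sum x_iy_i$ and $R=A/(f)$. This is both a Pfaffian ring and the coordinate ring of $\Gr(2,4)$. Put $H=H^3_{(x)}(A)$. The module $H^3_{(x)}(R)=H/fH$ is $\m$-torsion, since $(x)R_{y_i}$ is generated by two elements. For $q=p^e$ let
\[\eta=\left[\frac{(y_2y_3)^{q-1}}{x_1^qx_2x_3}\right],\qquad\text{so that}\qquad f^{q-1}\eta=\left[\frac{(y_1y_2y_3)^{q-1}}{x_1x_2x_3}\right].\]
The last element is not in $(y_1^q,y_2^q,y_3^q)H$, which contains $f^qH$. So $\eta\notin fH$. As $\deg\eta=q-4$, the socle degrees of $H^3_{(x)}(R)$ are unbounded.
\end{remark}

\begin{remark}[The value $-(\iota+1)/2$]
This value cannot be removed from Theorem \ref{flag}(2). Let $X$ be the variety of isotropic $2$-planes in a symplectic $6$-space. Then $\iota=5$, and Weyl's dimension formula gives
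\[\frac{h(u+1)}{h(u)}=\frac{(u+4)(u+5)(2u+7)}{(u+1)(u+2)(2u+5)},\]
which does not vanish at $-3$.

Let $X'\cong\mathbb P^2$ consist of the planes in a fixed Lagrangian subspace $W$, and let $J$ be its ideal. Its normal bundle is $\cN=(\Sym^2W^*\otimes\cO)/\cO(-2)$, so $\det\cN=\cO(2)$. The center of $GL(W)\subset Sp_6$ fixes $X'$ pointwise, and acts on the bundles $\Sym^e\cN\otimes\det\cN$ with distinct weights. So the connecting maps in the proof of Lemma \ref{normal} vanish. Hence $H^2_\m H^5_J(R)$ contains $H^1(\cN(-1))\cong H^2(\cO(-3))\ne0$ in degree $-3$. All socle degrees are less than $-5/2$, so $-3\in\Sigma(R)$.

For flag varieties outside Theorem \ref{flag}(3), we have not determined in general which of the degrees permitted by parts (1) and (2) occur.
\end{remark}

\begin{thebibliography}{BPRS}
\bibitem[AB]{AB} A.~Astashkevich and R.~Brylinski, \emph{Exotic differential operators on complex minimal nilpotent orbits}, arXiv:q-alg/9711023.
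\bibitem[BT]{BT} V.~Bargmann and I.~T.~Todorov, \emph{Spaces of analytic functions on a complex cone as carriers for the symmetric tensor representations of $SO(n)$}, J. Math. Phys. \textbf{18} (1977).
\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\g$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981).
\bibitem[BPRS]{BPRS} R.~Bhattacharyya, T.~J.~Puthenpurakal, S.~Roy and J.~Singh, \emph{Asymptotic behaviour of bigraded components of local cohomology modules}, arXiv:2603.21253.
\bibitem[Bo]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957).
\bibitem[Ha]{Har} R.~Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math. \textbf{9} (1970).
\bibitem[HR]{HR} M.~Hochster and J.~L.~Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974).
\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
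\bibitem[Hs]{Hsu} C.-H.~Hsu, \emph{Weyl algebras on Braverman--Kazhdan spaces}, arXiv:2606.01206.
\bibitem[Ja]{Jan} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.
\bibitem[Ka]{Kas} M.~Kashiwara, \emph{The universal Verma module and the $b$-function}, Adv. Stud. Pure Math. \textbf{6} (1985).
\bibitem[KS]{KS} M.~Katzman and R.~Y.~Sharp, \emph{Some properties of top graded local cohomology modules}, arXiv:math/0209350.
\bibitem[Kn]{Kn} F.~Knop, \emph{Der kanonische Modul eines Invariantenrings}, J. Algebra \textbf{127} (1989).
\bibitem[LS]{LS} T.~Levasseur and J.~T.~Stafford, \emph{Differential operators and cohomology groups on the basic affine space}, arXiv:math/0402416.
\bibitem[Ly]{Lyu} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules}, Invent. Math. \textbf{113} (1993).
\bibitem[MZ]{MZ} L.~Ma and W.~Zhang, \emph{Eulerian graded $\D$-modules}, arXiv:1210.8402.
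\bibitem[MV]{MV} T.~Marley and J.~C.~Vassilev, \emph{Local cohomology modules with infinite dimensional socles}, arXiv:math/0209196.
\bibitem[P1]{P1} T.~J.~Puthenpurakal, \emph{Graded components of local cohomology modules}, arXiv:1701.01270.
\bibitem[P2]{P2} T.~J.~Puthenpurakal, \emph{Graded components of local cohomology modules over invariant rings-II}, arXiv:1712.09197.
\bibitem[PR]{PR} T.~J.~Puthenpurakal and S.~Roy, \emph{Graded components of local cohomology modules II}, arXiv:1708.01396.
\bibitem[Sche]{Sche} P.~Schenzel, \emph{``Infinite'' properties of certain local cohomology modules of determinantal rings}, arXiv:2110.06749.
\bibitem[Schm]{Schm} W.~Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969).
\bibitem[We]{Weyl} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.
\bibitem[Zh]{Zh} Y.~Zhang, \emph{Graded $F$-modules and local cohomology}, arXiv:1102.5336.
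\end{thebibliography}
\end{document}
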